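\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\lc}{lc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rhp}[theorem]{RH problem}
\numberwithin{equation}{section}

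\title{The hard-edge tacnode limit of squared Bessel paths\\ by comparison with Hermite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-intersecting squared Bessel paths from $a>0$ to $b>0$ touch the hard edge when $ab=1/4$. Delvaux proved that their correlation kernel near the point of contact converges to a kernel defined by a $4\times4$ Riemann-Hilbert problem. We give a short proof of this theorem for every Bessel parameter $\alpha>-1$, including the solvability of the Riemann-Hilbert problem. For finite $n$ we write the kernel in terms of a matrix that already has the limiting jumps. We control this matrix at infinity by Hermite functions and pass to the limit by Montel's theorem. The proof uses no nonlinear steepest descent analysis, Fredholm theory or Painlev\'e equation. It also removes the restriction to an even number of paths.
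\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

When two groups of non-intersecting paths touch, the statistics near the point of contact are given by the tacnode process. This process was found by Adler, Ferrari and van Moerbeke \cite{AFvM}, by Delvaux, Kuijlaars and Zhang \cite{DKZ} and by Johansson \cite{Joh}, see also \cite{FV}. We are concerned with the variant in which a single group touches a wall. Delvaux \cite{Del} obtained this \emph{hard-edge tacnode} from squared Bessel paths with any parameter $\alpha>-1$, and described its kernel by a Riemann-Hilbert problem (RH problem) of size $4\times4$.

The proof in \cite{Del} has two parts. The convergence comes from a Deift-Zhou analysis, with transformations from \cite{DKRZ}, modified $\lambda$-functions from \cite{DKZ}, a global parametrix and two local ones. The solvability of the limiting RH problem comes from Fredholm theory and a vanishing lemma when the time parameter $\tau$ is zero. For $\tau\ne0$ it follows the method of Duits and Geudens \cite{DG}. This requires a Lax system, two further Deift-Zhou analyses to identify the Hastings-McLeod solution of Painlev\'e~II, and the theorem that this solution has no real poles \cite{CKV}.

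Other approaches exist for special $\alpha$. Delvaux and Vet\H{o} \cite{DV} use Toeplitz determinants to derive a multi-time kernel for integer $\alpha$. Liechty and Wang \cite{LW} obtain the kernels with $\alpha=\mp1/2$ from Brownian bridges between walls, as the even and odd parts of the tacnode kernel. For general $\alpha$ we know of no proof other than \cite{Del}, on which the recent study of gap probabilities \cite{LYZ} is based.

Our aim is to prove both the solvability and the convergence by one compactness argument. The link with Painlev\'e~II, which is a separate theorem of \cite{Del}, is neither used nor reproved.

We recall the model. The squared Bessel process with parameter $\alpha>-1$ moves from $x$ to $y$ in time $r$ with density
\[
\frac1{2r}\Big(\frac yx\Big)^{\alpha/2}e^{-\frac{x+y}{2r}}I_\alpha\Big(\frac{\sqrt{xy}}{r}\Big),
\]
where $I_\alpha$ is the modified Bessel function. Put $r=Tt/(2n)$, with $T>0$ the temperature. We take $n$ such paths from $a>0$ at $t=0$ to $b>0$ at $t=1$, conditioned not to meet.

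Suppose that the pairing $\int fg$ between two finite-dimensional function spaces is non-degenerate. By the \emph{kernel of the pair} we mean $\sum_jf_j(x)g_j(y)$, where $(f_j)$ and $(g_j)$ are dual bases. The positions of the paths at time $t\in(0,1)$ form a determinantal process \cite[Sec.~2]{DKRZ}. Its correlation kernel $K_n(x,y)$ is the kernel of the pair of spaces on $(0,\infty)$ spanned by
\begin{equation}\label{spaces}
x^{\frac{k+\alpha}2}e^{-\frac{nx}{Tt}}I_{\alpha+[k]}\Big(\frac{2n\sqrt{ax}}{Tt}\Big)
\quad\text{and}\quad
y^{\frac{k-\alpha}2}e^{-\frac{ny}{T(1-t)}}I_{\alpha+[k]}\Big(\frac{2n\sqrt{by}}{T(1-t)}\Big),
\end{equation}
respectively, where $0\le k<n$ and $[k]\in\{0,1\}$ is the parity of $k$. In \cite{Del,DKRZ} the second family has $I_{\alpha-1}$ in place of $I_{\alpha+1}$. The span is the same, since $I_{\alpha-1}(z)=I_{\alpha+1}(z)+2\alpha I_\alpha(z)/z$.

\section{Statement of results}

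\subsection{The $4\times4$ Riemann-Hilbert problem}

We write $E_{jk}$ for the $4\times4$ matrix units, ${}^\top$ for the transpose, $\C_\pm$ for the upper and lower half-planes, and
\[
\nu=\alpha+\tfrac12,\quad \omega=e^{\nu\pi i},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
S=\diag(\sigma_1,-\sigma_1).
\]
All powers are principal. Fix $0<\varphi_1<\varphi_2<\pi/2$. Let $\Gamma_0,\dots,\Gamma_4$ be the rays from the origin with arguments $0,\varphi_1,\varphi_2,\pi-\varphi_2,\pi-\varphi_1$, and let $\Gamma_{k+5}=-\Gamma_k$. The rays are oriented outwards, and $\Omega_k$ is the sector between $\Gamma_k$ and $\Gamma_{k+1}$, with indices modulo $10$. The jump matrices are
\begin{gather*}
J_0=E_{13}-E_{31}+E_{22}+E_{44},\qquad J_1=I+E_{31},\qquad J_2=I+\omega(E_{34}-E_{21}),\\
J_3=I+\bar\omega(E_{12}-E_{43}),\qquad J_4=I-E_{42},\qquad J_{k+5}=SJ_kS.
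\end{gather*}
For $s,\tau\in\R$ put $\theta_2(\zeta)=\frac23\zeta^{3/2}+2s\zeta^{1/2}$, $\theta_1(\zeta)=\theta_2(-\zeta)$, and
\begin{gather*}
\Lambda(\zeta)=\diag\big(e^{-\theta_1+\tau\zeta},e^{-\theta_2-\tau\zeta},e^{\theta_1+\tau\zeta},e^{\theta_2-\tau\zeta}\big),\\
\mathcal A=\tfrac1{\sqrt2}\big(I-iE_{13}-iE_{31}+iE_{24}+iE_{42}\big).
\end{gather*}
The following is \cite[RH problem 2.1]{Del} with $r_1=r_2=1$, the values that enter the kernel.

\begin{rhp}\label{rhp}
Find a $4\times4$ matrix function $M$ with the following properties.
\begin{itemize}
\item[(1)] $M$ is analytic in each $\Omega_k$.
\item[(2)] On $\Gamma_k\setminus\{0\}$ it has continuous boundary values $M_+$ from the left and $M_-$ from the right, and $M_+=M_-J_k$.
\item[(3)] There are constant matrices $M_1,M_2$ such that, as $\zeta\to\infty$,
\begin{multline}\label{asyM}
M(\zeta)=\big(I+M_1\zeta^{-1}+M_2\zeta^{-2}+O(\zeta^{-3})\big)\\
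\times\diag\big((-\zeta)^{-1/4},\zeta^{-1/4},(-\zeta)^{1/4},\zeta^{1/4}\big)\,\mathcal A\,\Lambda(\zeta).
\end{multline}
\item[(4)] As $\zeta\to0$, $M=O(|\zeta|^{-|\nu|})$. If $\nu\le0$, the same holds for $M^{-1}$. If $\nu\ge0$, columns $1,4$ are $O(|\zeta|^\nu)$ in $\Omega_1\cup\Omega_8$, and columns $2,3$ are $O(|\zeta|^\nu)$ in $\Omega_3\cup\Omega_6$.
\end{itemize}
\end{rhp}

\begin{theorem}[Existence]\label{thm:exist}
For all $\nu>-1/2$ and $s,\tau\in\R$, RH problem~\ref{rhp} has exactly one solution.
\end{theorem}

\subsection{Critical asymptotics of the correlation kernel}

Following \cite{Del}, put
\[
\widehat M(\zeta)=\diag(\zeta^{1/4},\zeta^{-1/4},\zeta^{1/4},\zeta^{-1/4})\,\mathcal R\,M(\zeta^{1/2}),\quad
\mathcal R=\diag\left(\begin{pmatrix}1&-1\\1&1\end{pmatrix},\begin{pmatrix}1&1\\-1&1\end{pmatrix}\right),
\]
and for $u,v>0$,
\begin{equation}\label{Ktac}
K^{\rm tacnode}(u,v;s,\tau,\alpha)=\frac{(-1,0,1,0)\,\widehat M_+^{-1}(v)\widehat M_+(u)\,(1,0,1,0)^\top}{2\pi i(u-v)}.
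\end{equation}

\begin{theorem}[Limit of the kernel]\label{thm:main}
Fix $\alpha>-1$, $K,L\in\R$ and $a,b>0$ with $ab=1/4$. Let
\[
t=\frac{\sqrt a}{\sqrt a+\sqrt b}+Kn^{-1/3},\qquad T=1+Ln^{-2/3},
\]
and put
\[
\kappa=2(\sqrt a+\sqrt b),\qquad s^*=\frac{K^2(\sqrt a+\sqrt b)^4-L}2,\qquad \tau^*=-K(\sqrt a+\sqrt b)^2 .
\]
Then, uniformly for $u,v$ in compact subsets of $(0,\infty)$,
\[
\lim_{n\to\infty}\frac1{\kappa^2n^{4/3}}K_n\Big(\frac u{\kappa^2n^{4/3}},\frac v{\kappa^2n^{4/3}}\Big)
=u^{\alpha/2}v^{-\alpha/2}K^{\rm tacnode}(u,v;s^*,\tau^*,\alpha).
\]
\end{theorem}

For even $n$ this is the main result of \cite{Del}, Theorem~2.4 there. The case of odd $n$ is stated there as an expectation.

\subsection{About the proof}

The proof has three ingredients.

First, in the variable $\sqrt x$ the kernel $K_n$ is the even part of a kernel of rank $2n$ on the whole line. That kernel is given by a matrix with exactly the jumps of $M$ and the same behavior at the origin. So no local parametrix is needed.

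Second, the entries of the jump that couple the two half-lines are exponentially small at infinity, uniformly in $n$. Without them the problem is solved by Hermite functions, which converge to Airy functions. This gives compactness. It reduces both theorems to a vanishing lemma, which says that the homogeneous limiting problem has only the zero solution.

Third, the vanishing lemma for $\tau=0$ follows from positivity. We carry it to other $\tau$ by evolving the finite system in time, which amounts to applying a heat kernel.

Several devices come from earlier work. The matrix $Y$ and the kernel formula in Section~\ref{sec:finite} are those of Daems and Kuijlaars \cite{DK}, for a different choice of weights. Bessel functions are used to simplify such jumps in \cite{KMW,DKRZ}. Our weights and heat kernel are the rank one Dunkl kernel and Dunkl heat kernel, see \cite{Ros}. The Hermite matrix is a form of the one of Fokas, Its and Kitaev \cite{FIK}. The view of a tacnode as two interacting Airy edges is present in \cite{FV,Joh,Kui}. The jump \eqref{J} and the symmetries $\zeta\mapsto-\zeta$ and $\tau\mapsto-\tau$ occur in \cite{Del}, and our argument for $\tau=0$ is a variant of the usual vanishing lemma \cite{Zhou,DKMVZ,DKZ,Del}. A different way to replace local parametrices by a priori bounds is given in \cite{Pio}. Everything we need is proved below, apart from textbook analysis and classical formulas for Bessel and Airy functions.

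\subsection*{Outline of the paper}

Section~\ref{sec:line} moves the jumps to the real line. Section~\ref{sec:finite} treats finite $n$, and Section~\ref{sec:hermite} contains the estimates for Hermite functions. Theorems~\ref{thm:exist} and~\ref{thm:main} are proved in Sections~\ref{sec:exist} and~\ref{sec:main}.

\section{The Riemann-Hilbert problem on the real line}\label{sec:line}

Write $M=\Psi\Pi_k$ in $\Omega_k$, where
\[
\Pi_0=(J_1J_2)^{-1},\quad \Pi_1=J_2^{-1},\quad \Pi_2=I,\quad \Pi_3=J_3,\quad \Pi_4=J_3J_4,\quad \Pi_{k+5}=S\Pi_kS.
\]
From now on $\R$ is oriented from left to right. Conditions (1) and (2) say that $\Psi$ is analytic in $\C_\pm$ with $\Psi_+=\Psi_-J$ on $\R\setminus\{0\}$, where $J(x)=J_8J_9J_0J_1J_2$ for $x>0$ and $J(-x)=SJ(x)^{-1}S$. Since $J_9J_0J_1=I+E_{13}$, we find
\begin{equation}\label{J}
J=\begin{pmatrix}U&\bar\vv\vv^\top\\0&U^{-\top}\end{pmatrix},
\end{equation}
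where
\[
U=\begin{pmatrix}1&0\\\bar\omega-\omega&1\end{pmatrix},\ \vv=\begin{pmatrix}1\\\omega\end{pmatrix}\ \ (x>0),\qquad
U=\begin{pmatrix}1&\omega-\bar\omega\\0&1\end{pmatrix},\ \vv=\begin{pmatrix}\bar\omega\\1\end{pmatrix}\ \ (x<0).
\]
In both cases $U\vv=\bar\vv$ and $\bar U=U^{-1}$.

We call a row $m=(m_1,m_2,m_3,m_4)$ \emph{admissible} if it is analytic in $\C_\pm$, has continuous boundary values with $m_+=m_-J$ on $\R\setminus\{0\}$, and satisfies
\begin{equation}\label{origin}
m=O(|\zeta|^{-|\nu|}),\qquad m_1+\omega^{\pm1}m_2=O(|\zeta|^\nu),\qquad m_4-\omega^{\pm1}m_3=O(|\zeta|^\nu)
\end{equation}
as $\zeta\to0$ in $\C_\pm$. A matrix is admissible if its rows are. If $m$ is admissible, then so is $m(-\zeta)S$. To an admissible row we attach the scalar function
\[
\phi_m=(m_1,m_2)_+\vv=(m_1,m_2)_-\bar\vv\qquad\text{on }\R\setminus\{0\}.
\]
Finally, let $\Sigma=E_{13}+E_{24}-E_{31}-E_{42}$.

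\begin{lemma}\label{lem:adm}
If $m$ and $\tilde m$ are admissible, then $m\Sigma\tilde m^\top$ is entire. If $\Psi$ is an admissible $4\times4$ matrix whose determinant is a nonzero constant, then:
\begin{itemize}
\item[(a)] the admissible rows are exactly the rows $p\Psi$ with $p$ entire;
\item[(b)] $M=\Psi\Pi_k$ satisfies (1), (2) and (4). If it also satisfies (3), it is the only solution of RH problem~\ref{rhp}.
\end{itemize}
\end{lemma}

\begin{proof}
We have $J\Sigma J^\top=\Sigma$, because $U\vv\bar\vv^\top$ is symmetric. So $m\Sigma\tilde m^\top$ has no jump, and it has at most a pole at $0$. In $\Omega_1$ it equals $(m\Pi_1)\Sigma(\tilde m\Pi_1)^\top$, where $m\Pi_1=(m_1+\omega m_2,m_2,m_3,m_4-\omega m_3)$. This is $O(|\zeta|^{\nu-|\nu|})=o(|\zeta|^{-1})$, so there is no pole.

Hence $\Psi\Sigma\Psi^\top$ is entire. Its determinant is a nonzero constant, so its inverse is entire too. The formula $\Psi^{-1}=\Sigma\Psi^\top(\Psi\Sigma\Psi^\top)^{-1}$ now gives (a) and the bound on $M^{-1}$ in (4). The columns named in (4) are constant multiples of the two combinations in \eqref{origin}.

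The last two bounds in \eqref{origin} were used only in $\Omega_1$ to exclude the pole. So the same argument shows that $\widetilde MM^{-1}$ is entire for any solution $\widetilde M$ of the RH problem. If $M$ satisfies (3), then $\widetilde M=M$ by Liouville's theorem.
\end{proof}

\section{An admissible matrix for finite $n$}\label{sec:finite}

In this section $n\ge1$ and $A,B,\gamma>0$ are arbitrary.

\subsection{Weight functions}

The function
\[
\mathcal E(z)=\sqrt{\pi/2}\;z^{-\alpha}\big(I_\alpha(z)+I_{\alpha+1}(z)\big)=\sum_{l\ge0}e_lz^l
\]
is entire, and all $e_l$ are positive. Put $\vE(z)=(\mathcal E(z),\mathcal E(-z))^\top$. For real $x\ne0$ put $\se(x)=|x|^\nu\mathcal E(x)$ and $\ve(x)=|x|^\nu\vE(x)$. If $\nu=0$, then $\se(x)=e^x$. The differentiation formulas for $I_\alpha$ and Weber's integral \cite[10.29.2, 10.43.28]{DLMF}, applied to the even and odd parts, read
\begin{gather}
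\ve'(x)=(\sigma_3+\nu\sigma_1/x)\,\ve(x),\label{ode}\\
\int_\R e^{-\gamma x^2}\se(Ax)\se(Bx)\ud x=\sqrt{\frac\pi\gamma}\;e^{\frac{A^2+B^2}{4\gamma}}\,\se\Big(\frac{AB}{2\gamma}\Big).\label{weber}
\end{gather}
In \eqref{weber}, $A$ and $B$ may have either sign. By \eqref{ode},
\begin{equation}\label{deriv}
\partial_A^k\,\ve(Ax)=\big((x\sigma_3)^k+\cdots\big)\ve(Ax),
\end{equation}
where the dots stand for a matrix polynomial in $x$ of degree less than $k$.

Let $w_A(x)=e^{-\gamma x^2/2}\ve(Ax)$. Let $\cV_k(A)$ be the space of functions $Pw_A$, where $P$ is a row of two polynomials of degree less than $k$.

\begin{lemma}\label{lem:gram}
The spaces $\cV_k(A)$ and $\cV_k(B)$ have dimension $2k$, and the pairing $\int_\R fg\ud x$ between them is non-degenerate.
\end{lemma}

\begin{proof}
By \eqref{deriv}, $\cV_k(A)$ contains the $2k$ functions
\[
(A\partial_A)^j\Big[A^{-\nu}e^{-A^2/(4\gamma)}e^{-\gamma x^2/2}\se(\epsilon Ax)\Big],\qquad 0\le j<k,\quad\epsilon=\pm1 .
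\]
By \eqref{weber}, their pairings with the corresponding functions for $B$ are a positive constant times
\[
\sum_{l\ge0}e_l\Big(\frac{AB}{2\gamma}\Big)^l\,(l^j\epsilon^l)\,(l^{j'}\epsilon'^{\,l}).
\]
This matrix is positive definite, since the sequences $(l^j\epsilon^l)_{l\ge0}$ are linearly independent.
\end{proof}

\subsection{The matrix $Y$}

Let $\cN$ be the space of all $f=Pw_A\in\cV_{n+1}(A)$ that are orthogonal to $\cV_{n-1}(B)$. For such $f$ we have, as $\zeta\to\infty$,
\begin{equation}\label{rowY}
\Big(P(\zeta),\ \frac1{2\pi i}\int_\R\frac{f(x)w_B(x)^\top}{x-\zeta}\ud x\Big)
=\big(\ell(f)+O(\zeta^{-1})\big)\diag(\zeta^n,\zeta^n,\zeta^{-n},\zeta^{-n}).
\end{equation}
Here $\ell(f)\in\C^4$ consists of the coefficient of $\zeta^n$ in $P$, followed by $-\frac1{2\pi i}\int x^{n-1}fw_B^\top\ud x$. By Lemma~\ref{lem:gram}, $\ell$ is injective on $\cN$ and $\dim\cN\ge4$. So $\ell:\cN\to\C^4$ is a bijection.

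Let $Y$ be the matrix whose $j$th row is the left side of \eqref{rowY}, with $\ell(f)$ the $j$th unit vector. Then
\begin{equation}\label{Y}
Y_+=Y_-\begin{pmatrix}I&w_Aw_B^\top\\0&I\end{pmatrix},\qquad
Y=Y_0\begin{pmatrix}I&c(\zeta)(AB)^\nu e^{-\gamma\zeta^2}\vE(A\zeta)\vE(B\zeta)^\top\\0&I\end{pmatrix},
\end{equation}
where $Y_0$ is analytic in the unit disk and
\[
c(\zeta)=\frac1{2\pi i}\int_{-1}^1\frac{|x|^{2\nu}}{x-\zeta}\ud x=O(1+|\zeta|^{2\nu}),\qquad\zeta\to0 .
\]
The second formula in \eqref{Y} holds because $fw_B^\top$ is $|x|^{2\nu}$ times an entire function. It follows that $\det Y$ is entire, and so $\det Y=1$.

\subsection{Transformation to constant jumps}

Let $\mathsf K_\alpha$ be the modified Bessel function of the second kind. For $z\in\C_\pm$ define the $2\times2$ matrix
\[
\cB(z)=\big(\sigma_1\vk(-z),\ \vk(z)\big),\qquad
\vk(z)=\sqrt{\frac z{2\pi}}\begin{pmatrix}\mathsf K_\alpha(z)-\mathsf K_{\alpha+1}(z)\\ \mathsf K_\alpha(z)+\mathsf K_{\alpha+1}(z)\end{pmatrix}.
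\]
The formula $\mathsf K_\alpha(e^{\mp\pi i}z)=e^{\pm\alpha\pi i}\mathsf K_\alpha(z)\pm\pi iI_\alpha(z)$ \cite[10.34.2]{DLMF} gives
\begin{equation}\label{BE}
\cB(z)\,(1,\omega^{\pm1})^\top=z^\nu\vE(z),\qquad z\in\C_\pm .
\end{equation}
Thus $\cB_+\vv=\cB_-\bar\vv=\ve$ on $\R\setminus\{0\}$. The second column of $\cB$ has no jump for $x>0$ and the first has none for $x<0$, so $\cB_+=\cB_-U$. From \eqref{BE} and the Wronskian $I_\alpha\mathsf K_{\alpha+1}+I_{\alpha+1}\mathsf K_\alpha=1/z$ we get $\det\cB=1$. The behavior of $\mathsf K_\alpha$ at zero and infinity \cite[\S10.30, 10.40.2]{DLMF} gives
\begin{equation}\label{Basy}
\cB(z)=O(|z|^{-|\nu|})\quad(z\to0),\qquad \cB(z)=(I+O(z^{-1}))e^{z\sigma_3}\quad(z\to\infty).
\end{equation}

We now define
\[
\Phi_n(\zeta)=Y(\zeta)\diag\big(e^{-\gamma\zeta^2/2}\cB(A\zeta),\ e^{\gamma\zeta^2/2}\cB(B\zeta)^{-\top}\big).
\]
For any invertible admissible matrix $\Psi$ and real $x,y\ne0$ we put
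\begin{equation}\label{KPsi}
\mathbb K_\Psi(x,y)=\frac1{2\pi i(x-y)}\begin{pmatrix}0&\vv(y)^\top\end{pmatrix}\Psi_+^{-1}(y)\Psi_+(x)\begin{pmatrix}\vv(x)\\0\end{pmatrix}.
\end{equation}
A constant left factor in $\Psi$ does not change this kernel.

\begin{proposition}\label{prop:finite}
The matrix $\Phi_n$ is admissible, $\det\Phi_n=1$, and as $\zeta\to\infty$,
\begin{equation}\label{Lambdan}
\Phi_n=(I+O(\zeta^{-1}))\Lambda_n,\qquad
\Lambda_n=\diag\big(\zeta^ne^{-\gamma\zeta^2/2}e^{A\zeta\sigma_3},\ \zeta^{-n}e^{\gamma\zeta^2/2}e^{-B\zeta\sigma_3}\big).
\end{equation}
For $f\in\cN$ the row $m=\ell(f)\Phi_n$ has $\phi_m=f$. The kernel of the pair $(\cV_n(A),\cV_n(B))$ is $\mathbb K_{\Phi_n}$.
\end{proposition}

\begin{proof}
The jump \eqref{J} and the identity $\phi_m=f$ follow from \eqref{Y}, $\cB_+=\cB_-U$ and $\cB_+\vv=\cB_-\bar\vv=\ve$. The determinant and \eqref{Lambdan} are immediate.

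Near $0$, \eqref{Y} and \eqref{BE} show that $\Phi_n$ is an analytic matrix times
\[
\begin{pmatrix}\cB(A\zeta)&c(\zeta)\zeta^{-\nu}A^\nu\vE(A\zeta)\,(1,\omega^{\pm1})\\0&\cB(B\zeta)^{-\top}\end{pmatrix}.
\]
All entries are $O(|\zeta|^{-|\nu|})$, and the second bound in \eqref{origin} is \eqref{BE}. For the third, multiply the last two columns by $(-\omega^{\pm1},1)^\top$. The upper block gives zero. The lower block gives $(B\zeta)^\nu(-\mathcal E(-B\zeta),\mathcal E(B\zeta))^\top$, by \eqref{BE} and $\det\cB=1$.

For the kernel, let $\mathbf P$ be the first two columns of $Y$ and $\widetilde{\mathbf P}$ the last two rows of $Y^{-1}$. By \eqref{rowY} and \eqref{Y} both are polynomials of degree at most $n$, and $\widetilde{\mathbf P}\mathbf P=0$. Therefore
\[
\mathbb K_{\Phi_n}(x,y)=w_B(y)^\top\frac{\widetilde{\mathbf P}(y)\mathbf P(x)}{2\pi i(x-y)}w_A(x)
\]
lies in $\cV_n(A)\otimes\cV_n(B)$. Let $g=w_B^\top q\in\cV_n(B)$. The entries of $\mathbf Pw_A$ lie in $\cN$, so $q(x)$ may be replaced by $q(\zeta)$ in the following integral:
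\[
\widetilde{\mathbf P}(\zeta)\int_\R\frac{\mathbf P(x)w_A(x)w_B(x)^\top q(x)}{2\pi i(x-\zeta)}\ud x
=\widetilde{\mathbf P}(\zeta)Y(\zeta)\begin{pmatrix}0\\I\end{pmatrix}q(\zeta)=q(\zeta).
\]
Letting $\zeta\to y$ gives $\int\mathbb K_{\Phi_n}(x,y)g(x)\ud x=g(y)$. This property characterizes the kernel of the pair.
\end{proof}

\section{Asymptotics of the Hermite matrix}\label{sec:hermite}

Now let $A,B,\gamma$ depend on $n$, and put $\mu=(A+B)/2$ and $\tau_n=(A-B)/2$. We call $(A,B,\gamma)$ a \emph{critical sequence with limit $(s,\tau)$} if
\begin{equation}\label{critical}
\gamma\to0,\qquad 2\gamma\mu\to1,\qquad \tau_n\to\tau,\qquad AB-2n\gamma\to2s-\tau^2 .
\end{equation}
Then $\mu^2-2n\gamma\to2s$ and $n/\mu^3\to1$. Every $(s,\tau)\in\R^2$ occurs: take $\gamma=\frac12n^{-1/3}$, $\mu^2=n^{2/3}+2s$ and $\tau_n=\tau$.

Fix a critical sequence. Below, $n$ is either sufficiently large or $\infty$, and $C$ denotes constants independent of $n$. For $n=\infty$ we set $\gamma=0$, $\mu=\infty$ and $\tau_n=\tau$.

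\subsection{Convergence to Airy functions}

Define
\begin{gather*}
G_n(w)=(1+w/\mu)^n\,e^{(w^2-2\mu w)/(4\gamma)},\qquad G_\infty(w)=e^{w^3/3-2sw},\\
\vf_n^\pm(\zeta)=-\frac{e^{\gamma\zeta^2/2}}{\sqrt{2\pi}}\int_{-\mu}^{1\pm i\infty}\begin{pmatrix}i\\ s^2+\dfrac w{1+w/\mu}\end{pmatrix}G_n(w)e^{w\zeta}\ud w,\qquad \vf_n=\vf_n^+-\vf_n^- .
\end{gather*}
The path follows the real axis up to $1$ and is then vertical. These functions are entire. For finite $n$ the entries of $\vf_n$ are combinations of Hermite functions of degrees $n$ and $n-1$ centered at $\mu/\gamma$, and $\vf_n^\pm$ are the associated functions of the second kind.

\begin{lemma}\label{lem:hermite}
We have $\vf_n^\pm\to\vf_\infty^\pm$ locally uniformly in $\C$. Let $N=2|\tau|+3$. For $x=\Re\zeta\ge0$ and $|\Im\zeta|\le1$,
\begin{equation}\label{bounds}
|\vf_n^\pm(\zeta)|\le Ce^{\gamma x^2/2+x},\qquad |\vf_n(-\zeta)|\le Ce^{-\gamma x^2/2-Nx}.
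\end{equation}
\end{lemma}

\begin{proof}
With $z=w/\mu$ we have
\[
\log G_n(w)=n\Big(\log(1+z)-z+\frac{z^2}2\Big)-\frac{\mu^2-2n\gamma}{2\gamma\mu}\Big(1-\frac z2\Big)w .
\]
So $G_n\to G_\infty$ locally uniformly. The inequality $\log(1+z)\le z-z^2/2+z^3/3$ gives $G_n(w)/(1+z)\le Ce^{w^3/4}$ on $(-\mu,0]$. For $\rho\ge1$ and real $y$,
\begin{equation}\label{vertical}
\frac{|G_n(\rho+iy)|}{G_n(\rho)}=\Big(1+\frac{y^2}{(\mu+\rho)^2}\Big)^{n/2}e^{-y^2/(4\gamma)}\le e^{-y^2/2},
\end{equation}
because $\frac1{4\gamma}-\frac n{2(\mu+1)^2}\to1$. The first claim follows by dominated convergence. The first bound in \eqref{bounds} follows too, since $|e^{w\zeta}|\le e^{x+|\Im w|}$ on the path.

For the second bound let $n$ be finite, and move the path for $\vf_n$ to the line $\Re w=\rho:=N+2+2\gamma x$. By \eqref{vertical},
\[
|\vf_n(-\zeta)|\le C\rho\,e^{-\gamma x^2/2+\eta(x)},\qquad \eta(x)=\gamma x^2-\rho x+\log G_n(\rho).
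\]
Here $\eta''(x)=-4\gamma^2n/(\mu+\rho)^2<0$. Since $G_n\to G_\infty$, the value $\eta(0)$ is bounded and $\eta'(0)\to-N-2$. Hence $\eta(x)\le C-(N+1)x$, which proves the bound. The case $n=\infty$ follows in the limit.
\end{proof}

\subsection{Behavior at infinity}

Let $h_n=(\vf_n,\vf_n^\pm)$ in $\C_\pm$. Let $H_n(\zeta)$ be the $4\times4$ matrix with the block $e^{\tau_n\zeta}h_n(\zeta)$ in rows and columns $1,3$, the block $e^{-\tau_n\zeta}\sigma_3h_n(-\zeta)\sigma_3$ in rows and columns $2,4$, and zeros elsewhere. By construction,
\begin{equation}\label{Hjump}
H_{n,+}=H_{n,-}(I+E_{13}+E_{24}),\qquad H_n(-\zeta)=SH_n(\zeta)S .
\end{equation}
We also note that for $\zeta=re^{i\vartheta}$ with $|\vartheta|\le\pi/2$ and $r$ large,
\begin{equation}\label{theta}
\begin{aligned}
\Re\theta_1&=-\tfrac23r^{3/2}\sin\tfrac{3|\vartheta|}2+2sr^{1/2}\sin\tfrac{|\vartheta|}2\le0,\\
\Re(\theta_1-\theta_2)&=-\tfrac{2\sqrt2}3r^{3/2}\sin\big(\tfrac{3|\vartheta|}2+\tfrac\pi4\big)+O(r^{1/2}).
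\end{aligned}
\end{equation}
In the left half-plane $\theta_1$ and $\theta_2$ change roles.

\begin{lemma}\label{lem:infinity}
As $\zeta\to\infty$ the following hold.
\begin{itemize}
\item[(a)] For fixed finite $n$, $H_n=(Z_n+O(\zeta^{-1}))\Lambda_n$ with a constant matrix $Z_n$.
\item[(b)] The function equal to $H_\infty\Pi_k$ in $\Omega_k$ has an expansion \eqref{asyM}. Moreover $H_\infty\Lambda^{-1}=O(|\zeta|^{1/4})$.
\end{itemize}
Each $\det h_n$ is a constant $d_n$, with $d_n\to d_\infty=1$, and $\det Z_n=d_n^2$.
\end{lemma}

\begin{proof}
(a) The integral for $\vf_n$ is Gaussian. It gives $e^{\mu\zeta-\gamma\zeta^2/2}$ times polynomials of degree at most $n$. For $\vf_n^\pm$ move the path to $-\mu\pm i[0,\infty)$. The integrand vanishes to order at least $n-1$ at $-\mu$. Integration by parts gives $\vf_n^\pm=\zeta^{-n}e^{\gamma\zeta^2/2-\mu\zeta}(\mathrm{const}+O(\zeta^{-1}))$, uniformly in $\C_\pm$. Now use $A=\mu+\tau_n$ and $B=\mu-\tau_n$.

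(b) This is the usual Airy parametrix, and we only have to check its normalization. Let $z=2s-\zeta$ and $\varpi=e^{2\pi i/3}$. The first entries of $\vf_\infty$ and $\vf^\pm_\infty$ are $\sqrt{2\pi}\Ai(z)$ and $\mp\sqrt{2\pi}\,\varpi^{\pm1}\Ai(\varpi^{\pm1}z)$. The second entries arise from these by applying $-i(s^2+\partial_\zeta)$. Recall that $2\sqrt\pi z^{1/4}e^{\frac23z^{3/2}}\Ai(z)$ has an asymptotic series in powers of $z^{-3/2}$ with leading term $1$, in closed subsectors of $|\arg z|<\pi$, which may be differentiated \cite[\S9.7]{DLMF}. With $\xi=(-\zeta)^{1/2}$, the function $\frac23z^{3/2}=\theta_1+s^2\xi^{-1}+\cdots$ is odd in $\xi$. Hence
\[
\vf_\infty\sim\frac{e^{-\theta_1}}{\sqrt2}\begin{pmatrix}\xi^{-1/2}X(\xi)\\-i\xi^{1/2}\widetilde X(\xi)\end{pmatrix},\qquad
\vf_\infty^\pm\sim\frac{e^{\theta_1}}{\sqrt2}\begin{pmatrix}-i\xi^{-1/2}X(-\xi)\\ \xi^{1/2}\widetilde X(-\xi)\end{pmatrix},
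\]
where $X=1+O(\xi^{-1})$ and $\widetilde X=1+O(\xi^{-2})$ are series in $\xi^{-1}$. The second expansion holds in $\C_\pm$. The first holds outside $\Omega_0\cup\Omega_9$. It holds in $\Omega_0$ for $\vf_\infty-\vf_\infty^+$, and in $\Omega_9$ for $\vf_\infty+\vf_\infty^-$. In terms of the even and odd parts of $X$ and $\widetilde X$, the two expansions are the columns of
\[
\begin{pmatrix}X_{\rm ev}&i\xi^{-1}X_{\rm odd}\\-i\xi\widetilde X_{\rm odd}&\widetilde X_{\rm ev}\end{pmatrix}
\xi^{-\sigma_3/2}\,\frac1{\sqrt2}\begin{pmatrix}1&-i\\-i&1\end{pmatrix}e^{-\theta_1\sigma_3},
\]
and the first factor is a series $I+O(\zeta^{-1})$ in integer powers of $\zeta$.

This proves \eqref{asyM} with the factors $J_2,J_3,J_7,J_8$ left out of $\Pi_k$. Each of them commutes with the other factor of $\Pi_k$, if there is one. By \eqref{theta}, its conjugate by $\Lambda$ is exponentially close to $I$ in the sectors where it occurs, so it does not affect the expansion. By \eqref{theta} again, $\Lambda\Pi_k^{-1}\Lambda^{-1}$ is bounded in $\Omega_k$. This gives the bound on $H_\infty\Lambda^{-1}$.

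Finally, $\det h_n$ has no jump, so it is constant by (a) and (b). The convergence $d_n\to1$ follows from Lemma~\ref{lem:hermite}.
\end{proof}

\subsection{Correction of the jumps}

Far from the origin, a small correction gives $H_n$ the full jump $J$.

\begin{lemma}\label{lem:Q}
There are $R>0$ and matrices $Q_n$, analytic in $\C_\pm$ and continuous up to $\R$, such that $Q_nH_n$ has the jump $J$ for $|x|\ge R$. They satisfy $|Q_n-I|\le\frac12$, $Q_n\to Q_\infty$ uniformly, and $Q_n=I+Q_{n,1}\zeta^{-1}+Q_{n,2}\zeta^{-2}+O(\zeta^{-3})$ at infinity.
\end{lemma}

\begin{proof}
By \eqref{Hjump}, $H_{n,-}JH_{n,+}^{-1}=I+\Delta_n$ with
\[
\Delta_n=H_{n,-}(J-I-E_{13}-E_{24})H_{n,+}^{-1}.
\]
For $x>0$ the middle factor is a combination of $E_{21},E_{23},E_{14},E_{34}$. Each term therefore involves the second column of $H_n$ or the fourth row of $H_n^{-1}$, and both are built from $\vf_n(-x)$. So the entries of $d_n\Delta_n$ are fixed linear combinations of products
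\[
e^{\pm2\tau_nx}\cdot\big(\text{entry of }\vf_n(-x)\big)\cdot\big(\text{entry of }\vf_n^+(x)\text{ or }\vf_n^-(x)\big).
\]
By \eqref{bounds} and Cauchy's estimate, $|\Delta_n|+|\Delta_n'|\le Ce^{-|x|}$ for $x\ge1$. The case $x\le-1$ is symmetric.

Let $0\le\chi\le1$ be smooth, equal to $0$ for $|x|\le R-1$ and to $1$ for $|x|\ge R$, with $|\chi'|\le2$. In the Sobolev algebra $W^{1,2}(\R)$ the function $\chi\Delta_n$ has norm at most $Ce^{-R}$. It tends to $\chi\Delta_\infty$ there by dominated convergence.

Write $\mathcal C\psi(\zeta)=\frac1{2\pi i}\int\frac{\psi(x)}{x-\zeta}\ud x$. The boundary operators $\pm\mathcal C_\pm$ are Fourier projections, so they are bounded on $W^{1,2}$. Also $\mathcal C\psi$ is continuous up to $\R$, with $\sup|\mathcal C\psi|\le C\|\hat\psi\|_{L^1}\le C\|\psi\|_{W^{1,2}}$. For $R$ large, a Neumann series solves
\[
\psi_n=(I+\mathcal C_-\psi_n)\chi\Delta_n ,
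\]
with $\psi_n$ small and $\psi_n\to\psi_\infty$ in $W^{1,2}$. Then $Q_n=I+\mathcal C\psi_n$ satisfies $Q_{n,+}=Q_{n,-}(I+\chi\Delta_n)$, as required. The expansion follows from $x^3\psi_n\in W^{1,2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

\subsection{Compactness}

Let $\cS_n$ be the space of admissible rows $m$ for which $mH_n^{-1}$ is bounded at infinity. The space $\cS_\infty=\cS_\infty(s,\tau)$ does not depend on the critical sequence.

Fix one admissible matrix $\Phi_*$ of determinant $1$, say that of Proposition~\ref{prop:finite} with $n=A=B=\gamma=1$. By Lemma~\ref{lem:adm}, every admissible row is $m=p\Phi_*$ with $p$ entire. We put $\|m\|=\max_{|\zeta|\le2R}|p(\zeta)|$. Convergence of admissible rows will mean locally uniform convergence of $p$ in $\C$.

By Lemmas~\ref{lem:hermite}--\ref{lem:Q}, the matrix $F_n=\Phi_*(Q_nH_n)^{-1}$ is analytic for $|\zeta|>R$, and $F_n^{\pm1}\to F_\infty^{\pm1}$ locally uniformly there. Since $mH_n^{-1}=pF_nQ_n$, we have $m\in\cS_n$ exactly when $pF_n$ is analytic at infinity. In that case there are constant rows $\lc(m),c_1,c_2$ with
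\begin{equation}\label{lc}
mH_n^{-1}=\lc(m)+c_1\zeta^{-1}+c_2\zeta^{-2}+O(\zeta^{-3}).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $m^{(n)}\in\cS_n$ have bounded norms along a sequence $n\to\infty$. Then $|m^{(n)}H_n^{-1}|\le C$ for $|\zeta|\ge2R$. A subsequence converges to some $m\in\cS_\infty$, and along it $\lc(m^{(n)})\to\lc(m)$.
\end{lemma}

\begin{proof}
The functions $p^{(n)}F_n$ are uniformly bounded on $|\zeta|=2R$. By the maximum principle they are uniformly bounded on $|\zeta|\ge2R$. This is the first claim. It also shows that the $p^{(n)}$ are locally bounded in $\C$. By Montel's theorem a subsequence converges to an entire $p$, and $pF_\infty$ is bounded at infinity. Finally, $\lc(m^{(n)})$ is the mean of $p^{(n)}F_n$ over $|\zeta|=2R$.
\end{proof}

We call $(s,\tau)$ \emph{regular} if $m=0$ is the only element of $\cS_\infty(s,\tau)$ with $\lc(m)=0$.

\begin{proposition}\label{prop:limit}
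Let $(s,\tau)$ be regular. Then RH problem~\ref{rhp} has a unique solution $M=\Psi\Pi_k$. The rows of $\Psi$ lie in $\cS_\infty$, $\det\Psi=1$ and $\Psi(-\zeta)=S\Psi(\zeta)S$. For every critical sequence with limit $(s,\tau)$ we have $Z_n\Phi_n\to\Psi$.
\end{proposition}

\begin{proof}
By \eqref{Lambdan} and Lemma~\ref{lem:infinity}(a), the $j$th row $m^{(n)}$ of $Z_n\Phi_n$ lies in $\cS_n$, and $\lc(m^{(n)})$ is the $j$th unit vector. Suppose that $\|m^{(n)}\|\to\infty$ along a subsequence. Lemma~\ref{lem:compact}, applied to $m^{(n)}/\|m^{(n)}\|$, gives $m\in\cS_\infty$ with $\|m\|=1$ and $\lc(m)=0$. This contradicts regularity.

So the norms are bounded. By regularity an element of $\cS_\infty$ is determined by $\lc$, so all subsequential limits agree. Hence $Z_n\Phi_n$ converges to the unique admissible $\Psi$ with $\Psi H_\infty^{-1}\to I$ at infinity. Its determinant is $\lim d_n^2=1$. The symmetry follows from uniqueness and \eqref{Hjump}. By \eqref{lc} and Lemma~\ref{lem:infinity}(b), $M=(\Psi H_\infty^{-1})H_\infty\Pi_k$ satisfies (3). Now apply Lemma~\ref{lem:adm}(b).
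\end{proof}

It remains to prove that every $(s,\tau)\in\R^2$ is regular. Both cases below use the fact that $\phi_m$ determines $m$.

\begin{lemma}\label{lem:rigid}
If $m\in\cS_\infty$ and $\phi_m=0$ on $[1,2]$, then $m=0$.
\end{lemma}

\begin{proof}
A nonzero bounded analytic function $g$ on $\C_+$ satisfies $\int\frac{\log|g(x)|}{1+x^2}\ud x>-\infty$ \cite[Sec.~II.4]{Gar}. Multiplying by a rational function, we obtain the following principle for a half-plane with $0$ on its boundary. An analytic function with at most power growth at $0$ and $\infty$ is zero if it decays like $e^{-\epsilon|\zeta|^{3/2}}$ along a boundary ray.

By Lemma~\ref{lem:infinity}(b), $m\Lambda^{-1}=O(|\zeta|^{1/4})$ at infinity. The hypothesis gives $m_1=-\omega^{\pm1}m_2$ throughout $\C_\pm$. So $m_2e^{\theta_2+\tau\zeta}$ has power growth in $\C_\pm$, and on the negative axis it is $O(|x|^{1/4}e^{-\theta_1(x)+2\tau x})$. Hence $m_2=0$ and $m_1=0$.

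By \eqref{J}, $m_3$ now has no jump for $x>0$. By \eqref{theta} the principle applies to $m_3e^{-\tau\zeta}=O(|\zeta|^{1/4}e^{\Re\theta_1})$ in the right half-plane, so $m_3=0$. In the same way the left half-plane gives $m_4=0$.
\end{proof}

\subsection{Regularity for $\tau=0$}\label{sec:zero}

Let $m\in\cS_\infty(s,0)$ with $\lc(m)=0$. Put $m_j^*(\zeta)=\overline{m_j(\bar\zeta)}$ and $g=m_1^*m_3+m_2^*m_4$. By \eqref{lc} and Lemma~\ref{lem:infinity}(b), $m\Lambda^{-1}=O(|\zeta|^{-3/4})$. Since $\tau=0$, the exponentials cancel in $g$, and $g=O(|\zeta|^{-3/2})$ at infinity. At the origin, \eqref{origin} gives
\[
g=(m_1^*+\omega^{\pm1}m_2^*)m_3+m_2^*(m_4-\omega^{\pm1}m_3)=O(|\zeta|^{\nu-|\nu|}),
\]
and $\nu-|\nu|>-1$. By Cauchy's theorem, $\int_\R g_\pm\ud x=0$.

Since $\bar U=U^{-1}$, the jump \eqref{J} gives
\[
(m_1^*,m_2^*)_+=(m_1^*,m_2^*)_-U,\qquad (m_3,m_4)_+=(m_3,m_4)_-U^{-\top}+\phi_m\vv^\top .
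\]
Also $(m_1^*,m_2^*)_+\vv=\overline{\phi_m}$. Thus $g_+-g_-=|\phi_m|^2$. It follows that $\phi_m=0$, and $m=0$ by Lemma~\ref{lem:rigid}.

\subsection{Regularity for $\tau\ne0$}

\begin{lemma}\label{lem:heat}
If $\tau<0$, there is an invertible $4\times4$ matrix with rows in $\cS_\infty(s,\tau)$.
\end{lemma}

\begin{proof}
We observe one finite system at two different times. Put
\[
\delta=-2\tau,\qquad r_0=2n^{1/3},\qquad r_\pm=r_0\pm\delta,\qquad \beta=\big(2nr_0+(2s-\tau^2)r_0^2\big)^{1/2}.
\]
The sequences
\[
(A^0,B^0,\gamma^0)=\Big(\frac\beta{r_0},\frac\beta{r_0},\frac1{r_0}\Big),\qquad
(A,B,\gamma)=\Big(\frac\beta{r_+},\frac\beta{r_-},\frac{r_0}{r_+r_-}\Big)
\]
satisfy \eqref{critical} with limits $(s-\tau^2/2,0)$ and $(s,\tau)$. We mark objects belonging to the first sequence by a superscript $0$. With $\vg_r(x)=e^{-x^2/(2r)}\ve(\beta x/r)$ and $\varepsilon=\delta/(2r_+r_-)$, the weights are
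\[
w_A^0=w_B^0=\vg_{r_0},\qquad w_A=e^{-\varepsilon x^2}\vg_{r_+},\qquad w_B=e^{\varepsilon x^2}\vg_{r_-}.
\]

\emph{Step 1: the heat operator.} Let
\[
\cP f(x)=\frac1{\sqrt{2\pi\delta}}\int_\R e^{-\frac{x^2+y^2}{2\delta}}\se\Big(\frac{xy}\delta\Big)f(y)\ud y,\qquad
\lambda_k(r)=r^{-k-1/2}e^{-\beta^2/(2r)}.
\]
By \eqref{weber}, $\cP[\lambda_0(r)\vg_r]=\lambda_0(r+\delta)\vg_{r+\delta}$ for all $r,\beta>0$. Differentiate $k$ times in $\beta$. By \eqref{deriv} and induction on $k$,
\begin{equation}\label{heat}
\cP[x^k\vg_r]=\frac{\lambda_k(r+\delta)}{\lambda_k(r)}\,(x^kI+\cdots)\,\vg_{r+\delta}.
\end{equation}
For $f\in\cN^0$ put $\tilde f=e^{-\varepsilon x^2}\cP f$. The kernel of $\cP$ is symmetric, so $\int\tilde fx^kw_B\ud x=\int f\,\cP[x^k\vg_{r_-}]\ud x$. Using \eqref{heat} with $r=r_0$ and with $r=r_-$, we find that $\tilde f\in\cN$ and
\[
\ell(\tilde f)=\ell^0(f)D,\qquad D=\diag(\rho_1,\rho_1,\rho_2,\rho_2),\quad
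\rho_1=\frac{\lambda_n(r_+)}{\lambda_n(r_0)},\quad \rho_2=\frac{\lambda_{n-1}(r_0)}{\lambda_{n-1}(r_-)}.
\]
Let $f_1,\dots,f_4\in\cN^0$ be the functions $\phi_m$ of the rows of $Z_n^0\Phi_n^0$. By Proposition~\ref{prop:finite}, the rows of $\widetilde\Psi_n=Z_n^0D\Phi_n$ lie in $\cS_n$ and have $\phi_m=\tilde f_j$.

\emph{Step 2: the determinant.} We have $\det\widetilde\Psi_n=(d_n^0\rho_1\rho_2)^2$ and
\[
\log(\rho_1\rho_2)=\log\frac{r_0}{r_-}+\frac{\beta^2\delta}{r_+r_-}-\Big(n+\frac12\Big)\log\frac{r_+}{r_-}.
\]
Since $n=r_0^3/8$, the last two terms are $\pm2n\delta/r_0+O(1)$, with opposite signs. So $\det\widetilde\Psi_n$ stays away from zero.

\emph{Step 3: the limit.} By Section~\ref{sec:zero} and Proposition~\ref{prop:limit}, the rows of $Z_n^0\Phi_n^0$ converge. So $|f_j(y)|\le C|y|^\nu$ for $|y|\le2R^0$. For $|y|\ge2R^0$, Lemma~\ref{lem:compact} and \eqref{bounds} give $|f_j(y)|\le Ce^{\gamma^0y^2/2+|y|}$. We also have $|\se(x)|\le C|x|^\nu e^{2|x|}$, $2\nu>-1$ and $\gamma^0\to0$. Hence the $\tilde f_j$ are bounded on $[1,2]$, uniformly in $n$.

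Suppose that a row of $\widetilde\Psi_n$ has unbounded norms. After normalizing it, Lemma~\ref{lem:compact} gives $m\in\cS_\infty$ with $\|m\|=1$ and $\phi_m=0$ on $[1,2]$. This contradicts Lemma~\ref{lem:rigid}. So a subsequence of $\widetilde\Psi_n$ converges to a matrix with rows in $\cS_\infty(s,\tau)$. It is invertible by Step~2.
\end{proof}

Now let $\tau\in\R$, and suppose that $\widetilde\Psi$ is invertible with rows in $\cS_\infty(s,\tau)$. We claim that $(s,-\tau)$ is regular. Write $H^{(\tau)}$ for $H_\infty$ with parameter $\tau$. Since $\det h_\infty=1$, we have $H^{(-\tau)}\Sigma(H^{(\tau)})^\top=\Sigma$. So if $m\in\cS_\infty(s,-\tau)$ and $\lc(m)=0$, then $m\Sigma\widetilde\Psi^\top$ tends to zero at infinity. It is entire by Lemma~\ref{lem:adm}, so it vanishes, and $m=0$.

By Lemma~\ref{lem:heat} and the claim, all $(s,\tau)$ with $\tau>0$ are regular. For these, Proposition~\ref{prop:limit} supplies an invertible matrix with rows in $\cS_\infty(s,\tau)$. A second use of the claim covers $\tau<0$. Thus Proposition~\ref{prop:limit} applies to every $(s,\tau)\in\R^2$, and Theorem~\ref{thm:exist} is proved. \qed

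\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The scaling}

Let $t^*=2\sqrt a/\kappa$. Then $1-t^*=2\sqrt b/\kappa$ and $t^*(1-t^*)=2/\kappa^2$. Put
\[
A=\frac{n^{1/3}t^*}{Tt},\qquad B=\frac{n^{1/3}(1-t^*)}{T(1-t)},\qquad \gamma=\frac{n^{-1/3}}{\kappa^2Tt(1-t)}.
\]
We have $\mu\sim n^{1/3}$, $2\gamma\sim n^{-1/3}$ and
\[
\tau_n=\frac{-K}{2Tt(1-t)}\to\tau^*,\qquad AB-2n\gamma=2n\gamma\Big(\frac1T-1\Big)\to-L=2s^*-(\tau^*)^2 .
\]
So this is a critical sequence with limit $(s^*,\tau^*)$.

By Proposition~\ref{prop:limit}, $Z_n\Phi_n=P_n\Psi$, where $P_n$ is entire and tends to $I$ locally uniformly. By Cauchy's estimate, $(P_n^{-1}(y)P_n(x)-I)/(x-y)\to0$ locally uniformly in $\C^2$. Hence
\begin{equation}\label{conv}
\mathbb K_{\Phi_n}\to\mathbb K_\Psi\qquad\text{locally uniformly on }(\R\setminus\{0\})^2 .
\end{equation}
We finish by taking even parts on both sides. Let $x=\sqrt u$ and $y=\sqrt v$.

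\subsection{The even part for finite $n$}

The spaces $\cV_n(A)$ and $\cV_n(B)$ are invariant under reflection, so we may choose dual bases of even and odd functions. By Proposition~\ref{prop:finite}, $\mathbb K_{\Phi_n}(x,y)+\mathbb K_{\Phi_n}(-x,y)$ is then the kernel of the pair of even subspaces, restricted to $(0,\infty)$. There the even subspace of $\cV_n(A)$ is spanned by
\[
x^{k+1/2}e^{-\gamma x^2/2}I_{\alpha+[k]}(Ax),\qquad 0\le k<n .
\]
At the points $u/(\kappa^2n^{4/3})$ and $v/(\kappa^2n^{4/3})$, the functions \eqref{spaces} are constant multiples of
\[
x^{k+\alpha}e^{-(1-t)\gamma x^2}I_{\alpha+[k]}(Ax)\qquad\text{and}\qquad y^{k-\alpha}e^{-t\gamma y^2}I_{\alpha+[k]}(By).
\]
Since $\mathrm du=2x\ud x$, a comparison gives
\begin{multline}\label{evenfinite}
\frac1{\kappa^2n^{4/3}}K_n\Big(\frac u{\kappa^2n^{4/3}},\frac v{\kappa^2n^{4/3}}\Big)\\
=\Big(\frac uv\Big)^{\alpha/2}e^{(t-\frac12)\gamma(u-v)}\,\frac{\mathbb K_{\Phi_n}(x,y)+\mathbb K_{\Phi_n}(-x,y)}{2\sqrt{xy}} .
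\end{multline}

\subsection{The even part of the limit}

On the positive axis $\Psi_+=M_+J_1J_2$. Therefore
\begin{align*}
\mathbf p(x)&:=\Psi_+(x)(1,\omega,0,0)^\top=M_+(x)(1,0,1,0)^\top,\\
\mathbf q(y)&:=(0,0,1,\omega)\Psi_+^{-1}(y)=(-1,0,1,0)M_+^{-1}(y).
\end{align*}
The symmetry of $\Psi$ gives $\Psi_+(-x)(\bar\omega,1,0,0)^\top=S\Psi_-(x)(1,\bar\omega,0,0)^\top=S\mathbf p(x)$. So by \eqref{KPsi},
\[
\frac{\mathbb K_\Psi(x,y)+\mathbb K_\Psi(-x,y)}{2\sqrt{xy}}
=\frac1{2\pi i(u-v)}\,\mathbf q(y)\left(\sqrt{\frac xy}\,\frac{I-S}2+\sqrt{\frac yx}\,\frac{I+S}2\right)\mathbf p(x).
\]
Since $\mathcal RS\mathcal R^{-1}=\diag(-1,1,-1,1)$, the matrix in parentheses equals
\[
\mathcal R^{-1}\diag\big((u/v)^{1/4},(u/v)^{-1/4},(u/v)^{1/4},(u/v)^{-1/4}\big)\mathcal R .
\]
By \eqref{Ktac}, the right side is thus $K^{\rm tacnode}(u,v;s^*,\tau^*,\alpha)$. Together with \eqref{conv}, \eqref{evenfinite} and $\gamma\to0$, this proves Theorem~\ref{thm:main}. \qed

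\begin{thebibliography}{99}

\bibitem{AFvM} M.~Adler, P.L.~Ferrari and P.~van Moerbeke, Nonintersecting random walks in the neighborhood of a symmetric tacnode, Ann. Probab. 41 (2013), 2599--2647.

\bibitem{CKV} T.~Claeys, A.B.J.~Kuijlaars and M.~Vanlessen, Multi-critical unitary random matrix ensembles and the general Painlev\'e II equation, Ann. of Math. 168 (2008), 601--641.

\bibitem{DK} E.~Daems and A.B.J.~Kuijlaars, Multiple orthogonal polynomials of mixed type and non-intersecting Brownian motions, J. Approx. Theory 146 (2007), 91--114.

\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.T-R~McLaughlin, S.~Venakides and X.~Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, Comm. Pure Appl. Math. 52 (1999), 1335--1425.

\bibitem{Del} S.~Delvaux, Non-intersecting squared Bessel paths at a hard-edge tacnode, Comm. Math. Phys. 324 (2013), 715--766. Statement numbers refer to arXiv:1204.4430.

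\bibitem{DKRZ} S.~Delvaux, A.B.J.~Kuijlaars, P.~Rom\'an and L.~Zhang, Non-intersecting squared Bessel paths with one positive starting and ending point, J. Anal. Math. 118 (2012), 105--159.

\bibitem{DKZ} S.~Delvaux, A.B.J.~Kuijlaars and L.~Zhang, Critical behavior of non-intersecting Brownian motions at a tacnode, Comm. Pure Appl. Math. 64 (2011), 1305--1383.

\bibitem{DV} S.~Delvaux and B.~Vet\H{o}, The hard edge tacnode process and the hard edge Pearcey process with non-intersecting squared Bessel paths, arXiv:1412.0831.

\bibitem{DG} M.~Duits and D.~Geudens, A critical phenomenon in the two-matrix model in the quartic/quadratic case, Duke Math. J. 162 (2013), 1383--1462.

\bibitem{FV} P.L.~Ferrari and B.~Vet\H{o}, Non-colliding Brownian bridges and the asymmetric tacnode process, Electron. J. Probab. 17 (2012), no.~44.

\bibitem{FIK} A.S.~Fokas, A.R.~Its and A.V.~Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, Comm. Math. Phys. 147 (1992), 395--430.

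\bibitem{Gar} J.B.~Garnett, Bounded Analytic Functions, Academic Press, 1981.

\bibitem{Joh} K.~Johansson, Non-colliding Brownian motions and the extended tacnode process, Comm. Math. Phys. 319 (2013), 231--267.

\bibitem{Kui} A.B.J.~Kuijlaars, The tacnode Riemann-Hilbert problem, Constr. Approx. 39 (2014), 197--222.

\bibitem{KMW} A.B.J.~Kuijlaars, A.~Mart\'inez-Finkelshtein and F.~Wielonsky, Non-intersecting squared Bessel paths and multiple orthogonal polynomials for modified Bessel weights, Comm. Math. Phys. 286 (2009), 217--275.

\bibitem{LW} K.~Liechty and D.~Wang, Nonintersecting Brownian bridges between reflecting or absorbing walls, Adv. Math. 309 (2017), 155--208.

\bibitem{LYZ} J.~Liu, L.~Yao and L.~Zhang, Large gap asymptotics of the hard edge tacnode process, arXiv:2412.12920.

\bibitem{DLMF} F.W.J.~Olver, D.W.~Lozier, R.F.~Boisvert and C.W.~Clark (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

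\bibitem{Pio} M.~Piorkowski, Riemann-Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{Ros} M.~R\"osler, Generalized Hermite polynomials and the heat equation for Dunkl operators, Comm. Math. Phys. 192 (1998), 519--542.

\bibitem{Zhou} X.~Zhou, The Riemann-Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989), 966--986.

\end{thebibliography}

\end{document}
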